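\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

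\title[Highest weight modules for arbitrary Borel subalgebras]{Highest weight modules for arbitrary Borel subalgebras of finitary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper classifies the simple highest weight modules of $\fgl_\infty$, $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$ with respect to an arbitrary Borel subalgebra, that is, an arbitrary maximal locally solvable subalgebra. Such a subalgebra may have no nonzero semisimple elements, and a simple module is in general not determined by the character of its highest weight vector. The correct highest weights turn out to be densely defined, locally constant functions on a chain of closed subspaces of the standard representation.

For $\fgl_\infty$, $\fso_\infty$, and $\fsp_\infty$ we classify, more generally, all simple modules containing a line stable under a Borel subalgebra. The line is always unique, and a Verma module has either one simple quotient or continuum many. The integrable modules in the classification are determined, and an example is given which is not a highest weight module for any splitting Borel subalgebra.
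\end{abstract}

\maketitle

\section{Introduction}

One of the main reasons to classify Borel subalgebras is to construct and classify representations. For the finitary Lie algebras $\fgl_\infty$, $\fsl_\infty$, $\fso_\infty$, and $\fsp_\infty$, the Borel subalgebras were determined by Dimitrov and Penkov \cite{DP2} and by Dan-Cohen \cite{DC}. Highest weight theory, however, has to our knowledge been developed only for the \emph{splitting} Borel subalgebras, which consist of the upper triangular matrices in a suitable ordered basis. This is the setting of \cite{BB, Ne, DP1} and of later work such as \cite{PP, CP, PZ}. There a Verma module is a weight module, and it has a unique simple quotient for the usual reason. A general Borel subalgebra need not contain any nonzero semisimple element \cite{DP2}, so that no weight decomposition is available, and it is not clear what a highest weight should be. This paper supplies the missing notion and classifies the simple highest weight modules for every Borel subalgebra.

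The central result is Theorem \ref{main}. A Borel subalgebra $\fb$ stabilizes a complete chain of closed subspaces, which we call its nest. A highest weight is given by a family of non-overlapping intervals filling the nest densely, with a complex number attached to each interval. Two such data are identified if they agree wherever both are defined. Every highest weight belongs to exactly one simple module, every simple highest weight module arises in this way, and its highest weight vector is unique up to a scalar. The theorem is proved for $\fgl_\infty$, $\fso_\infty$, and $\fsp_\infty$, and Theorem \ref{slmain} transfers it to $\fsl_\infty$.

By a highest weight vector we mean a nonzero vector annihilated by the span $\fn$ of the nilpotent elements of $\fb$. A non-splitting Borel subalgebra can have characters which do not vanish on $\fn$, and Theorem \ref{main} covers these as well. Thus for $\fgl_\infty$, $\fso_\infty$, and $\fsp_\infty$ it describes every simple module with a $\fb$-stable line. Corollary \ref{verma} then says exactly which Verma modules have a unique simple quotient; all others have continuum many.

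Theorem \ref{integrable} determines the integrable modules in the classification. It extends to all Borel subalgebras the criterion of dominance and integrality familiar from the splitting case, but an additional boundedness condition appears at the ends of the nest. In Section \ref{examples} we work out a Borel subalgebra of $\fgl_\infty$ whose nest is the real interval $[0,1]$. Its highest weights are the locally constant functions on dense open subsets of $[0,1]$, and all of them restrict to the zero character. Some of the resulting modules are not highest weight modules for any splitting Borel subalgebra.

The proof of Theorem \ref{main} replaces the missing Cartan subalgebra by many gradings, one for each finite subset of the nest together with a choice of complements. Lemma \ref{top} adapts the standard parabolic induction argument to these gradings, and Lemma \ref{extend} is a Gram--Schmidt process in the manner of Mackey \cite{M}. The new steps are Lemmas \ref{separation} and \ref{independence}. The first chooses a grading which reduces any given relation in the enveloping algebra to a commutative polynomial relation. The second shows that such a polynomial must vanish. The language of nests is borrowed from operator theory \cite{R}, and our example is an algebraic version of the Volterra nest.

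\section{Preliminaries}

\subsection{Notation and conventions}

The ground field is $\C$. Let $V$ and $V_*$ have countably infinite dimension, and let $\la \cdot,\cdot \ra : V \times V_* \to \C$ be a nondegenerate pairing. We treat three Lie algebras $\fg$ together.

In the \emph{linear case}, $\fg = \fgl(V,V_*) = V \otimes V_*$, and we write $a \circ b := a \otimes b$. This element acts by $w \mapsto \la w,b \ra a$ on $V$ and by $y \mapsto -\la a,y \ra b$ on $V_*$. In the two \emph{isotropic cases}, $V_* = V$ and $\la a,b \ra = \epsilon \la b,a \ra$, with $\epsilon = 1$ for $\fg = \fso(V)$ and $\epsilon = -1$ for $\fg = \fsp(V)$. Here $a \circ b := a \otimes b - \epsilon\, b \otimes a$. For subspaces $X$ and $Y$, let $X \circ Y$ be the span of the elements $a \circ b$ with $a \in X$ and $b \in Y$. In all cases $\fg = V \circ V_*$ and
$$[z, a \circ b] = (za) \circ b + a \circ (zb) \qquad (z \in \fg).$$

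A subspace $F \subset V$ is \emph{closed} if $F = F^{\bot\bot}$. The following facts are used without comment. Finitely many vectors of $V_*$ which are independent modulo $F^\bot$ take arbitrarily prescribed values on some vector of $F$. If $F$ is closed, the same holds with the roles of $F$ and $F^\bot$ exchanged. We also use Dixmier's form of Schur's lemma: every endomorphism of a simple module of at most countable dimension is a scalar.

\subsection{The nest of a Borel subalgebra}

A \emph{generalized flag} in a space $\Omega$ is a totally ordered family of pairs of subspaces $F'_\alpha \subsetneq F''_\alpha$, with $F''_\alpha \subset F'_\beta$ for $\alpha < \beta$, such that the sets $F''_\alpha \setminus F'_\alpha$ cover $\Omega \setminus \{0\}$. It is \emph{maximal closed} if each $F''_\alpha$ is closed, and each $F'_\alpha$ either has closure $F''_\alpha$ or is closed of codimension one in $F''_\alpha$. Pairs of the latter kind are called \emph{good}. The following is due to \cite{DP2} for $\fgl_\infty$, and to \cite[Theorems 4.3, 4.10, 4.16 and Section 4.4]{DC} for the other algebras.

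\begin{thm}\label{borel}
The Borel subalgebras of $\fg$ are the stabilizers of the maximal closed generalized flags in $\Omega$, where $\Omega = V$ in the linear case and $\Omega$ is a maximal isotropic subspace of $V$ in the isotropic cases. The stabilizer $\fb$ of such a flag and the span $\fn$ of its nilpotent elements are
$$\fb = \sum_\alpha F''_\alpha \circ (F'_\alpha)^\bot, \qquad \fn = \sum_\alpha F''_\alpha \circ (F''_\alpha)^\bot.$$
The Borel subalgebras of $\fsl(V,V_*)$ are the intersections with $\fsl(V,V_*)$ of those of $\fgl(V,V_*)$.
\end{thm}

Fix a Borel subalgebra $\fb \subset \fg$ and such a flag. In the linear case put $\Omega_* := V_*$ and $Z := 0$. In the isotropic cases, $\Omega$ is closed and $\Omega^\bot = \Omega \oplus Z$ with $Z$ nondegenerate of dimension at most one; for $\fsp(V)$ one has $Z=0$. Choose an isotropic complement $\Omega_*$ of $\Omega$ in $Z^\bot$. To obtain one, take a basis $w_1, w_2, \ldots$ of any complement, and successively add to each $w_n$ an element of $\Omega$ making it orthogonal to $w_1, \ldots, w_n$.

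In all cases $\Omega$ and $\Omega_*$ are nondegenerately paired, and $\Omega \circ \Omega_* \cong \fgl(\Omega,\Omega_*)$ via $x \circ y \mapsto x \otimes y$. Thus for $x,x' \in \Omega$ and $y,y' \in \Omega_*$,
\begin{equation}\label{bracket}
[x \circ y, x' \circ y'] = \la x',y \ra\, x \circ y' - \la x,y' \ra\, x' \circ y.
\end{equation}
For subspaces $X \subset \Omega$ and $Y \subset \Omega_*$, define the subalgebra $\fa(X,Y)$ to be $X \circ Y$ in the linear case, and $W \circ W$ with $W = X \oplus Z \oplus Y$ in the isotropic cases. If $X$ and $Y$ are nondegenerately paired of dimension $r$, then $\fa(X,Y)$ is $\fgl_r$, $\fso_{2r + \dim Z}$, or $\fsp_{2r}$.

The \emph{nest} $\N$ is the chain of all closed subspaces of $\Omega$ which are unions of subspaces $F''_\alpha$, including $0$. We call its elements \emph{points} and write $<$ for strict inclusion. The nest is a maximal chain of closed subspaces of $\Omega$. Indeed, suppose $F \subset \Omega$ is closed and comparable with every $F''_\alpha$. If $F$ meets $F''_\alpha \setminus F'_\alpha$, then $F'_\alpha \subsetneq F$, which forces $F''_\alpha \subset F$. So $F \in \N$. By maximality, $\N$ contains all intersections and all closures of unions of its points. Conversely, a maximal chain of closed subspaces of $\Omega$ is the nest of the flag formed by the pairs $\bigcup_{F \not\ni x} F \subset \bigcap_{F \ni x} F$, for $0 \neq x \in \Omega$.

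For nonzero $x \in \Omega$ and $y \in \Omega_*$, let $p(x)$ be the smallest point containing $x$, and let $q(y)$ be the largest point orthogonal to $y$. We call these points \emph{positions}. Vectors with distinct positions are linearly independent.

An \emph{interval} is a set $J = [A,B] \subset \N$ with $A < B$. Two intervals \emph{overlap} if they contain a common interval. We write $J < J'$ if they do not overlap and $J$ lies below $J'$. An \emph{atom} is an interval with only two points. The atoms are exactly the good pairs, so $\dim B/A = 1$ for an atom $[A,B]$. For a point $F$ and an interval $J = [A,B]$, put
$$\fn_F := F \circ F^\bot, \qquad \fp_J := B \circ A^\bot.$$
The trace on $B/A$ is a functional $\tr_J$ on $\fp_J$, with $\tr_J(x \circ y) = \la x,y \ra$ for $x \in B$ and $y \in A^\bot$. Theorem \ref{borel} now reads
\begin{equation}\label{bformula}
\fn = \sum_{F \in \N} \fn_F, \qquad \fb = \fn + \sum_{K \text{ an atom}} \fp_K.
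\end{equation}

\subsection{Splittings and gradings}\label{gradings}

Let $0 = F_0 \subset F_1 \subset \cdots \subset F_r = \Omega$ be closed subspaces. A \emph{partial splitting} of this chain consists of finite-dimensional subspaces $X^i \subset F_i$ and $Y^i \subset F_{i-1}^\bot \cap \Omega_*$, for $1 \le i \le r$, such that
$$X^i \cap F_{i-1} = 0, \qquad Y^i \cap F_i^\bot = 0, \qquad \la X^i, Y^j \ra = 0 \quad (i \neq j).$$
A \emph{splitting} is a pair of decompositions $\Omega = \bigoplus_i V^i$ and $\Omega_* = \bigoplus_i V_*^i$, with $F_i = V^1 \oplus \cdots \oplus V^i$ and $\la V^i, V_*^j \ra = 0$ for $i \neq j$.

\begin{lemma}\label{extend}
Every partial splitting is contained in a splitting.
\end{lemma}

\begin{proof}
We show by induction on $i$ that the $X^j$ can be enlarged so that their sum contains a given $x \in F_i$. If $x \in X^i + F_{i-1}$, the inductive hypothesis suffices. Otherwise note that $Y^1 + \cdots + Y^{i-1}$ meets $F_{i-1}^\bot$ trivially, so some $f \in F_{i-1}$ agrees with $x$ on this space. Adjoin $x - f$ to $X^i$, and apply the inductive hypothesis to $f$. Since the $F_i$ are closed, the symmetric argument captures a given vector of $\Omega_*$. Run through bases of $\Omega$ and $\Omega_*$ alternately, and take unions.
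\end{proof}

If $F$ is closed and $F_{i-1} \subset F \subset F_i$, then $F \cap V^i$ is closed for the nondegenerate pairing of $V^i$ with $V^i_*$. The lemma applies to this pairing too, so a splitting can be refined when the chain is refined.

Now let $S = \{0 = F_0 < \cdots < F_k\}$ be a finite subset of $\N$, and put $F_{k+1} := \Omega$, which may equal $F_k$. By a (partial) splitting of $S$ we mean one of the chain $F_0, \ldots, F_{k+1}$. The intervals $[F_{i-1},F_i]$ with $1 \le i \le k$ are the \emph{blocks} of $S$. Given a splitting and a block $J = [F_{i-1},F_i]$, write $V^J := V^i$, $V^J_* := V^i_*$, and $\fk_J := V^J \circ V_*^J \cong \fgl(V^J,V^J_*)$.

Give $V^i$ degree $k+1-i$, give $V_*^i$ degree $-(k+1-i)$, and give $Z$ degree $0$. This grades $\fg$. Let $\fg = \fg_- \oplus \fg_0 \oplus \fg_+$ be the decomposition by the sign of the degree. Then
$$\fg_+ = \sum_{F \in S} \fn_F, \qquad \fg_0 = \Big( \bigoplus_{J \text{ a block}} \fk_J \Big) \oplus \fg^{\mathrm{top}}, \qquad \fg^{\mathrm{top}} := \fa(V^{k+1},V_*^{k+1}),$$
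and the summands of $\fg_0$ commute. For a block $J = [A,B]$ and a point $F \in J$, expanding in homogeneous components gives
\begin{equation}\label{blockformula}
\fp_J = \fn_A + \fn_B + \fk_J, \qquad \fn_F \subset \fg_+ + (\fn_F \cap \fk_J).
\end{equation}
Similarly $\Omega \circ F_k^\bot \subset \fg_+ + \fg^{\mathrm{top}}$. We denote by
$$\pi : U(\fg) \to U(\fg_0)$$
the projection along $\fg_- U(\fg) + U(\fg)\fg_+$. If $\fa$ is a graded subalgebra, then $\pi(U(\fa)) \subset U(\fa_0)$ by the Poincar\'e--Birkhoff--Witt theorem.

\subsection{Characters of a Borel subalgebra}

Let $\chi : \fb \to \C$ be a character. A point $F$ is \emph{regular} if $\chi(\fn_F) = 0$. An interval is \emph{regular} if all of its points are. Note that $0$ is regular, and that every point is regular when $\chi(\fn) = 0$.

\begin{lemma}\label{regular}
Every atom is regular, and only countably many points fail to be regular. An interval which contains no atom has regular points in its interior.
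\end{lemma}

\begin{proof}
Let $A < B$. We first show that $\chi(x \circ y) = 0$ for $x \in A$ and $y \in B^\bot$. Choose $\xi \in B$ and $\eta \in A^\bot \cap \Omega_*$ with $\la \xi,\eta \ra = 1$. Then $x \circ \eta$ and $\xi \circ y$ lie in $\fn$. In the linear case their bracket is $x \circ y$. In the isotropic cases the same is true provided $\la y,\eta \ra = 0$, which can be arranged if $\dim B/A \ge 2$. If instead $[A,B]$ is an atom, write $y = y_1 + c\xi$ with $\la y_1,\eta \ra = 0$. The term $x \circ y_1$ has just been treated, and $x \circ \xi = [\xi \circ \eta, x \circ \xi]$ with $\xi \circ \eta \in \fb$.

Now let $[A,B]$ be an atom, and put $h := \xi \circ \eta \in \fb$. We have
$$\fn_A = A \circ B^\bot + A \circ \eta, \qquad \fn_B = A \circ B^\bot + \xi \circ B^\bot.$$
The operator $\ad h$ acts on $A \circ \eta$ by $-1$, and on $\xi \circ B^\bot$ diagonalizably with eigenvalues in $\{1,2\}$. Hence $\chi$ vanishes on $\fn_A$ and $\fn_B$.

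If $F$ is not regular, then $\chi(x \circ y) \neq 0$ for some $x \in F$ and $y \in F^\bot$, and the first paragraph forces $F = p(x)$. There are only countably many such positions. Finally, an interval without atoms is a complete dense linear order, so it is uncountable.
\end{proof}

For an atom $K = [A,B]$ we have $\fp_K = \fn_A + \fn_B + \C h$. Hence $\chi$ restricts on $\fp_K$ to $\chi_K \tr_K$ for a number $\chi_K$. Conversely, any family of numbers $\chi_K$ comes from a unique character vanishing on $\fn$. It is the corresponding combination of the characters by which $\fb$ acts on the lines $B/A$, and this combination is a finite sum on each element of $\fb$.

\section{Lines stable under a Borel subalgebra}

A \emph{pointed module of character $\chi$} is a pair $(M,v)$, where $M$ is a simple $\fg$-module and $v \in M$ is a nonzero vector with $zv = \chi(z)v$ for all $z \in \fb$. An interval $J$ is \emph{scalar for $v$ with value $c$} if $zv = c\tr_J(z)v$ for all $z \in \fp_J$. An interval is \emph{free for $v$} if it contains no scalar interval.

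A scalar interval is regular, and its subintervals are scalar with the same value. Every atom $K$ is scalar with value $\chi_K$, so a free interval contains no atom.

\subsection{Invariants of a nilradical}

In the next two lemmas, $\fg$ is graded by a splitting of a finite set $S$, and $M$ is a simple $\fg$-module whose space of invariants $M^{\fg_+}$ is nonzero. No semisimplicity is assumed for the action of any element.

\begin{lemma}\label{top}
One has $M = M^{\fg_+} \oplus \fg_- M$, and $M^{\fg_+}$ is a simple $\fg_0$-module. If $w \in M^{\fg_+}$ and $u \in U(\fg)$ satisfy $uw = 0$, then $\pi(u)w = 0$.
\end{lemma}

\begin{proof}
Let $0 \neq w \in M^{\fg_+}$, so that $M = U(\fg_0)w + \fg_- M$. We claim that $w \notin \fg_- M$. Otherwise $w \in \fa_- U(\fa)w$ for some $\fa = \fa(X,Y)$, with $X$ and $Y$ finite-dimensional, graded, and nondegenerately paired. The grading of the reductive Lie algebra $\fa$ is given by an element $d$ in the center of $\fa_0$. The module $U(\fa)w = U(\fa_-)U(\fa_0)w$ then equals $\fa_- U(\fa)w$. So any simple quotient $N$ of it satisfies $N = \fa_- N$.

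The center of $U(\fa)$ acts on $N$ by scalars. It acts on the image $\bar w$ of $w$ through the Harish-Chandra homomorphism to the center of $U(\fa_0)$, which is finite over the image of this homomorphism. Hence $\C[d]\bar w$ is finite-dimensional. It follows that $N = U(\fa_-)U(\fa_0)\bar w$ is a sum of generalized eigenspaces of $d$, with eigenvalues in $E - \Z_{\ge 0}$ for a finite set $E$. An eigenvalue of maximal real part does not occur in $\fa_- N$. This contradiction proves the claim.

Thus $M^{\fg_+} \cap \fg_- M = 0$, and therefore $M^{\fg_+} = U(\fg_0)w$ for every nonzero $w \in M^{\fg_+}$. The last assertion follows from $uw \equiv \pi(u)w$ modulo $\fg_- M$.
\end{proof}

\begin{lemma}\label{block}
For a block $J$, exactly one of the following holds:
\begin{enumerate}
\item $\fp_J$ acts on all of $M^{\fg_+}$ by a fixed multiple of $\tr_J$;
\item for every nonzero $w \in M^{\fg_+}$ there are $x \in V^J$ and $y \in V^J_*$ with $\la x,y \ra = 0$ and $(x \circ y)w \neq 0$.
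\end{enumerate}
\end{lemma}

\begin{proof}
The elements $x \circ y$ in (2) span the traceless part of $\fk_J$, which is an ideal of $\fg_0$. Its invariants in $M^{\fg_+}$ form a $\fg_0$-submodule. If they are nonzero, then they exhaust $M^{\fg_+}$. In that case $\fk_J$ acts by $\fg_0$-endomorphisms, hence by scalars, and (1) follows from \eqref{blockformula}.
\end{proof}

Applying this with $J$ an atom shows that, in a simple module, a nonzero vector annihilated by $\fn$ is automatically an eigenvector of $\fb$.

\subsection{Separating finite-dimensional subspaces}

The next lemma is pure linear algebra. It moves the whole pairing between two finite-dimensional subspaces into intervals of a prescribed kind.

\begin{lemma}\label{separation}
Let $\D$ be a set of intervals such that every interval contains a member of $\D$. Let $X \subset \Omega$ and $Y \subset \Omega_*$ be finite-dimensional. There exist pairwise non-overlapping $J_1, \ldots, J_s \in \D$, and a partial splitting of the set $S = \{F_0 < \cdots < F_k\}$ consisting of $0$ and their endpoints, such that $X \subset \bigoplus X^i$, $Y \subset \bigoplus Y^i$, and:
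\begin{enumerate}
\item for the block $J_l$ one has $X^i = \C\xi_l$ and $Y^i = \C\eta_l$, with $\la \xi_l,\eta_l \ra = 1$;
\item for every other block, $X^i \circ Y^i \subset \fn$;
\item $Y^{k+1} = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $y_1, \ldots, y_s$ of $Y$ such that each $Y \cap F^\bot$, for $F \in \N$, is spanned by the basis vectors it contains. Put $q_l := q(y_l)$. For every point $F$, the $y_l$ with $q_l < F$ are independent modulo $F^\bot$, and the others lie in $F^\bot$. We construct intervals $J_l = [A_l,B_l]$ and vectors $\xi_l \in B_l \setminus A_l$ with
\begin{equation}\label{dual}
\la \xi_l, y_m \ra = \delta_{lm} \quad \text{for all } m.
\end{equation}

Say that $l$ is \emph{of the first kind} if $q_l$ has an immediate successor $B_l$. Then put $A_l := q_l$. The atom $J_l$ belongs to $\D$, and no other index $m$ has $q_m = q_l$, since $\dim B_l/A_l = 1$. Choose $\xi_l \in B_l$ satisfying \eqref{dual}, and put $\eta_l := y_l$. Enlarge $X$ so that it contains all these $\xi_l$. Let $\Sigma$ be the finite set consisting of $\Omega$ and the positions of the nonzero vectors of $X$ and $Y$. It contains the endpoints of the intervals chosen so far.

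For $l$ of the second kind, infinitely many points lie between $q_l$ and the next element $q_l^+$ of $\Sigma$. We may therefore choose pairwise disjoint $J_l \in \D$ with
$$q_l < A_l < B_l < q_l^+.$$
The $y_m$ with $q_m > q_l$ vanish on $B_l$, and the remaining $y_m$ are independent modulo $A_l^\bot$. So any vector of $B_l \setminus A_l$ can be corrected by an element of $A_l$ to a vector $\xi_l$ satisfying \eqref{dual}.

Let $\widetilde X$ be the span of $X$ and all the $\xi_l$. The $\xi_m$ of the second kind have distinct positions, none in $\Sigma$. Hence the position of $x + \sum c_m\xi_m$, with $x \in X$ and $m$ of the second kind, is the largest position of a nonzero term. It follows that
\begin{equation}\label{onejump}
\widetilde X \cap B_l = (\widetilde X \cap A_l) \oplus \C\xi_l,
\end{equation}
which is also clear for $l$ of the first kind. It follows too that, for $l$ of the second kind, $\widetilde X \cap A_l$ is spanned by $X \cap q_l$ and certain $\xi_m$ with $m \neq l$. As $y_l$ vanishes on this space, there is $\eta_l \in A_l^\bot \cap \Omega_*$ which agrees with $y_l$ on $\widetilde X$.

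Put $X' := \widetilde X \cap Y^\bot$, so that $\widetilde X = X' \oplus \bigoplus_l \C\xi_l$. For indices of both kinds we have
\begin{equation}\label{orth}
\la \xi_l,\eta_m \ra = \delta_{lm}, \qquad \la X',\eta_m \ra = 0, \qquad \la \widetilde X, y_m - \eta_m \ra = 0.
\end{equation}
For the block $J_l$ define $X^i$ and $Y^i$ as in (1). For every other $i \le k+1$, let $X^i$ be a complement of $X' \cap F_{i-1}$ in $X' \cap F_i$. By \eqref{onejump} and \eqref{orth} we have $X' \cap B_l \subset A_l$, so $\bigoplus X^i = \widetilde X$.

It remains to place the vectors $y_l - \eta_l$ of the second kind. Fix a value $Q$ taken by $q_l$ for such $l$, and let $F_i$ be the smallest $A_l$ with $q_l = Q$. Then $F_{i-1} \le Q < F_i$, the block $[F_{i-1},F_i]$ is none of the $J_m$, and $\widetilde X \cap F_i \subset Q$. Let $Y^i$ be the span of the $y_l - \eta_l$ with $q_l = Q$. These vectors lie in $Q^\bot$. They are independent modulo $F_i^\bot$, because they agree with the $y_l$ on $F_i$. Moreover $X^i \circ Y^i \subset \fn_Q$. Distinct values of $Q$ give distinct blocks. Set all remaining $Y^i$, including $Y^{k+1}$, equal to zero. The orthogonality required of a partial splitting follows from \eqref{orth}.
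\end{proof}

\subsection{Free intervals}

\begin{lemma}\label{independence}
Let $(M,v)$ be a pointed module, and fix a splitting of a finite set $S$ of regular points. Let $J_1, \ldots, J_r$ be distinct blocks which are free for $v$. Let $h_l = \xi_l \circ \eta_l$, where $\xi_l \in V^{J_l}$, $\eta_l \in V_*^{J_l}$, and $\la \xi_l,\eta_l \ra = 1$. Then $P(h_1, \ldots, h_r)v \neq 0$ for every nonzero polynomial $P$.
\end{lemma}

\begin{proof}
Let $J$ be one of these blocks, and write $h = x \circ y$ for the corresponding element. Let $E \subset M^{\fg_+}$ be the subspace annihilated by $\fn_F$ for all regular $F \in J$. It contains $v$, and by \eqref{blockformula} it is stable under $\fk_{J'}$ for every other block $J'$. By induction on $r$, it is enough to show that there is no relation
\begin{equation}\label{relation}
\sum_{m=0}^d h^m w_m = 0, \qquad w_m \in E, \quad w_d \neq 0, \quad d \ge 1.
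\end{equation}

Suppose \eqref{relation} holds. Since $\la x,y \ra \neq 0$, we have $q(y) < p(x)$, and both points lie in $J$. By Lemma \ref{regular} there are regular points
$$q(y) < G_0 < G_1 < \cdots < G_d < p(x).$$
Adjoin them to $S$, and let $\fg'_+$ be the positive part for the enlarged set. It annihilates $E$. Choose $x' \in G_0 \cap V^J$ with $\la x',y \ra = 1$. By Lemma \ref{extend} we can refine the splitting by
$$V^J = V^{(0)} \oplus \cdots \oplus V^{(d+1)}, \qquad V^J_* = V_*^{(0)} \oplus \cdots \oplus V_*^{(d+1)},$$
in such a way that $x' \in V^{(0)}$, $y \in V_*^{(0)}$, and $x - x' \in V^{(d+1)}$. Choose $y' \in V_*^{(d+1)}$ with $\la x,y' \ra = 1$.

None of the new blocks $[G_{i-1},G_i]$ is scalar for $v$, so each satisfies alternative (2) of Lemma \ref{block}. Applying it $d$ times, we find $x_i \in V^{(i)}$ and $y_i \in V_*^{(i)}$, for $1 \le i \le d$, with $\la x_i,y_i \ra = 0$ and
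\begin{equation}\label{nonzero}
(x_1 \circ y_1) \cdots (x_d \circ y_d)\, w_d \neq 0.
\end{equation}
The elements $e_i := x_i \circ y'$ and $f_i := x' \circ y_i$ lie in $\fg'_+$. Formula \eqref{bracket} gives, for $1 \le i,j,l \le d$,
\begin{align*}
[e_i,h] &= x_i \circ y, & [e_j, x_i \circ y] &= 0,\\
[f_j, x_i \circ y] &= -x_i \circ y_j, & [f_l, x_i \circ y_j] &= 0.
\end{align*}
It also shows that the elements $x_i \circ y$ and $x_i \circ y_j$ all commute with one another.

Apply $e_1 \cdots e_d$ to \eqref{relation}. The $e_i$ annihilate each $w_m$, so they act by the derivations $\ad e_i$ on the factor $h^m$. The terms with $m < d$ vanish, and we are left with
$$d!\, (x_1 \circ y) \cdots (x_d \circ y)\, w_d = 0.$$
Applying $f_1 \cdots f_d$ in the same way yields
$$\sum_{\sigma} (x_1 \circ y_{\sigma(1)}) \cdots (x_d \circ y_{\sigma(d)})\, w_d = 0,$$
where $\sigma$ runs over the permutations of $\{1, \ldots, d\}$. A permutation other than the identity has $i < \sigma(i)$ for some $i$. Then $x_i \circ y_{\sigma(i)} \in \fg'_+$, and the corresponding term is zero. This contradicts \eqref{nonzero}.
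\end{proof}

\subsection{Comparison of pointed modules}

The hypothesis of the following proposition is not symmetric: nothing is assumed about $v'$ on the intervals which are free for $v$.

\begin{prop}\label{comparison}
Let $(M,v)$ and $(M',v')$ be pointed modules of the same character $\chi$. Suppose that every interval which is scalar for $v$ contains an interval which is scalar for $v'$ with the same value. Then there is an isomorphism $M \to M'$ sending $v$ to $v'$.
\end{prop}

\begin{proof}
Let $\D$ consist of the intervals with regular endpoints which are either free for $v$, or scalar for both $v$ and $v'$ with the same value. By the hypothesis and Lemma \ref{regular}, every interval contains a member of $\D$.

The annihilators of $v$ and $v'$ are maximal left ideals of $U(\fg)$, and we must show that they coincide. If not, then $1 = u + u'$ with $uv = 0$ and $u'v' = 0$. Both $u$ and $u'$ lie in $U(\fa(X,Y))$ for some finite-dimensional $X$ and $Y$. Apply Lemma \ref{separation}, extend the resulting partial splitting to a splitting, and put $\fa := \fa(\bigoplus X^i, \bigoplus Y^i)$. The points of $S$ are regular, so $\fg_+$ annihilates $v$ and $v'$.

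The subalgebra $\fa$ is graded, and its degree zero part is a direct sum of commuting subalgebras
$$\fa_0 = \C h_1 \oplus \cdots \oplus \C h_s \oplus \fc, \qquad h_l := \xi_l \circ \eta_l.$$
Here $\fc$ is the sum of $\fa(X^{k+1},0)$ and the subalgebras $X^i \circ Y^i$ of the blocks other than the $J_l$. Since $Z \circ Z = 0$, we have $\fa(X^{k+1},0) \subset \fn_\Omega$. Thus $\fc \subset \fn$.

Let $R$ be the polynomial ring in variables $t_l$ indexed by those $l$ for which $J_l$ is free for $v$. Define a homomorphism $\theta : U(\fa_0) \to R$ as follows. It restricts to $\chi$ on $\fc$, it sends $h_l$ to $t_l$ if $J_l$ is free, and otherwise it sends $h_l$ to the common value of $J_l$. For $a \in U(\fa_0)$, both $av$ and $av'$ are computed by substituting $h_l$ for $t_l$ in $\theta(a)$.

Lemma \ref{top} gives $\pi(u)v = 0$, so $\theta(\pi(u)) = 0$ by Lemma \ref{independence}. Therefore $\theta(\pi(u')) = 1$, and $\pi(u')v' = v'$. But Lemma \ref{top}, applied to $M'$, gives $\pi(u')v' = 0$. This is a contradiction.
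\end{proof}

\section{Simple modules}

\subsection{Simple modules of $\fgl_\infty$, $\fso_\infty$, and $\fsp_\infty$}

\begin{defn}
A \emph{weight over $\chi$} is a function $\lambda : D \to \C$, where $D$ is a maximal set of pairwise non-overlapping regular intervals, such that $\lambda(J) = \chi_K$ whenever $J \in D$ contains an atom $K$. Two weights $\lambda$ and $\lambda'$ are \emph{equivalent} if $\lambda(J) = \lambda'(J')$ whenever $J$ and $J'$ overlap. The set of equivalence classes is denoted by $\Lambda(\chi)$.
\end{defn}

By maximality, every regular interval overlaps a member of $D$. This makes the relation transitive, and it shows that every atom lies in a member of $D$. If there are no regular intervals, then $D$ is empty and $\Lambda(\chi)$ has one element. We say that a pointed module $(M,v)$ of character $\chi$ \emph{has weight $\lambda$} if every $J \in D$ is scalar for $v$ with value $\lambda(J)$.

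\begin{lemma}\label{existence}
For every weight $\lambda$ over $\chi$, there is a pointed module of character $\chi$ and weight $\lambda$.
\end{lemma}

\begin{proof}
We claim that $\fp := \fb + \sum_{J \in D} \fp_J$ is a subalgebra, and that it has a character which restricts to $\chi$ on $\fb$ and to $\lambda(J)\tr_J$ on each $\fp_J$. Any simple quotient of the module induced from this character then has the required properties.

It suffices to prove the claim with $D$ replaced by a finite subset $D'$. Let $S$ consist of $0$ and the endpoints of the members of $D'$, and choose a splitting. Then $\fg_+ \subset \fb$ and $\chi(\fg_+) = 0$. By Section \ref{gradings}, each summand in \eqref{bformula} lies in the sum of $\fg_+$ and a single summand of $\fg_0$. Hence
$$\fb = \fg_+ \oplus \Big( \bigoplus_{J \text{ a block}} \fb \cap \fk_J \Big) \oplus (\fb \cap \fg^{\mathrm{top}}).$$
Moreover $\fb \cap \fk_J$ is spanned by the $\fk_J$-components of the $\fn_F$ with $F \in J$ and of the $\fp_K$ with $K \subset J$ an atom. For $J \in D'$, it follows that $\chi$ agrees with $\lambda(J)\tr_J$ on $\fb \cap \fk_J$, because $J$ is regular and $\lambda(J) = \chi_K$. Adding $\fp_J$ to $\fb$ amounts to replacing $\fb \cap \fk_J$ by $\fk_J$. Since $\fg_+$ is an ideal of $\fg_0 \oplus \fg_+$ and the summands of $\fg_0$ commute, the claim follows.
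\end{proof}

We can now state the classification.

\begin{thm}\label{main}
Let $\fb$ be any Borel subalgebra of $\fgl_\infty$, $\fso_\infty$, or $\fsp_\infty$.
\begin{enumerate}
\item For every character $\chi$ of $\fb$ and every $\lambda \in \Lambda(\chi)$, there is up to isomorphism exactly one pointed module of character $\chi$ and weight $\lambda$. Denote the underlying simple module by $L(\chi,\lambda)$.
\item The module $L(\chi,\lambda)$ contains exactly one $\fb$-stable line.
\item Every simple module containing a $\fb$-stable line is isomorphic to $L(\chi,\lambda)$ for a unique $\chi$ and a unique $\lambda \in \Lambda(\chi)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Existence is Lemma \ref{existence}. Suppose that $(M,v)$ and $(M',v')$ have equivalent weights, with domains $D$ and $D'$. An interval which is scalar for $v$ is regular. So it has a subinterval lying both in a member of $D$ and in a member of $D'$. On this subinterval $v$ and $v'$ have the same value, and Proposition \ref{comparison} applies.

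(2) Let $(M,v)$ and $(M,v')$ be pointed modules of characters $\chi$ and $\chi'$. For $z \in \fn_F$ the operator $\ad z$ is nilpotent, so $z - \chi(z)$ acts locally nilpotently on $M = U(\fg)v$. Hence $\chi$ and $\chi'$ agree on $\fn$. Let $J = [A,B]$ be scalar for $v$, and take $S = \{0,A,B\}$. Then $v$ and $v'$ both lie in $M^{\fg_+}$. By Lemma \ref{block}, $J$ is scalar for $v'$ with the same value. Taking $J$ to be an atom, we conclude that $\chi = \chi'$. Proposition \ref{comparison} now gives an automorphism of $M$ sending $v$ to $v'$, and this automorphism is a scalar.

(3) Let $(M,v)$ be a pointed module of character $\chi$. Choose a maximal set $D_0$ of pairwise non-overlapping intervals which are scalar for $v$. Extend it to a maximal set $D$ of pairwise non-overlapping regular intervals. Let $\lambda$ record the values of $v$ on $D_0$, and let $\lambda$ be zero on $D \setminus D_0$. Every atom lies in a member of $D_0$, so $\lambda$ is a weight over $\chi$. Let $(M',v')$ have weight $\lambda$. Every interval which is scalar for $v$ overlaps a member of $D_0$, so Proposition \ref{comparison} gives $M \cong M' = L(\chi,\lambda)$. By (2), the module $M$ determines the line $\C v$, and hence $\chi$. Any two weights of $(M,v)$ are equivalent, since the value of a scalar interval is well defined.
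\end{proof}

By Lie's theorem, the modules $L(\chi,\lambda)$ are also exactly the simple modules with a nonzero finite-dimensional $\fb$-submodule.

\begin{cor}\label{verma}
The maximal submodules of the Verma module $U(\fg) \otimes_{U(\fb)} \C_\chi$ are in bijection with $\Lambda(\chi)$, and the corresponding simple quotients are pairwise non-isomorphic. There is exactly one if every regular interval contains an atom, and there are $2^{\aleph_0}$ otherwise.
\end{cor}

\begin{proof}
The first statement restates the theorem. If every regular interval contains an atom, then any two weights over $\chi$ are equivalent. If a regular interval $J$ contains no atom, choose $D$ containing $J$ and all atoms. Then $\lambda(J)$ can be any complex number. Finally, a space of countable dimension has only $2^{\aleph_0}$ subspaces.
\end{proof}

When $\chi(\fn) = 0$, all intervals are regular and $\lambda$ determines $\chi$. We then write $L(\lambda)$ and call $\lambda$ a \emph{highest weight}. Thus a highest weight is an arbitrary function on a maximal set of pairwise non-overlapping intervals, taken up to equivalence. By the remark after Lemma \ref{block}, the $L(\lambda)$ are exactly the simple modules with a nonzero vector annihilated by $\fn$. For a splitting Borel subalgebra every interval contains an atom, and one recovers the usual parametrization by sequences of complex numbers.

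\subsection{Simple modules of $\fsl_\infty$}

Let $\fg = \fgl(V,V_*)$, and write $\fsl := \fsl(V,V_*)$. The nilpotent elements of the Borel subalgebra $\fb \cap \fsl$ again span $\fn$.

\begin{thm}\label{slmain}
The simple $\fsl$-modules with a nonzero vector annihilated by $\fn$ are exactly the restrictions of the modules $L(\lambda)$. This vector is unique up to a scalar. The restrictions of $L(\lambda)$ and $L(\mu)$ are isomorphic if and only if $\mu$ is equivalent to $\lambda + c$ for a constant $c$.
\end{thm}

\begin{proof}
Let $v_\lambda \in L(\lambda)$ be a highest weight vector. For a scalar interval $J$, choose $h_J \in \fp_J$ of trace one. As $\fg = \fsl \oplus \C h_J$ and $h_J v_\lambda \in \C v_\lambda$, we have $L(\lambda) = U(\fsl)v_\lambda$. Also $L(\lambda + c)$ is the twist of $L(\lambda)$ by $c\tr$, so these two modules have the same restriction.

Let $M$ be a simple $\fsl$-module with a nonzero vector $v$ annihilated by $\fn$. A simple quotient of $U(\fg) \otimes_{U(\fsl)} M$ is some $L(\mu)$, in which $1 \otimes v$ maps to a highest weight vector. The resulting map $M \to L(\mu)$ is nonzero and surjective, hence an isomorphism of $\fsl$-modules.

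Next suppose that $\varphi : L(\lambda) \to L(\mu)$ is a nonzero $\fsl$-homomorphism. By Theorem \ref{main}(2) we may assume $\varphi(v_\lambda) = v_\mu$. Apply $h_J - h_{J'}$, where $J$ and $J'$ are scalar for both vectors. This shows that $\mu - \lambda$ is a constant, which we may remove by twisting. Then $\varphi$ is an endomorphism fixing the generator $v_\lambda$, so it is the identity. This proves the isomorphism criterion. It also proves that $L(\lambda)$ is simple over $\fsl$: by the previous paragraph, a simple $\fsl$-quotient of this cyclic module is some $L(\mu)$, and the quotient map has just been shown to be injective.
\end{proof}

\subsection{Integrable modules}

A module is \emph{integrable} if every finite-dimensional subalgebra acts on it locally finitely. Extend a weight $\lambda$ to the subintervals of the members of its domain $D$ in the evident way. We call a highest weight $\lambda$ \emph{dominant} if, for all such subintervals $J < J'$, one has $\lambda(J) - \lambda(J') \in \Z_{\ge 0}$, and if in addition for all such $J$ and $J<J'$
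$$\begin{cases}
\lambda(J) \in \Z_{\ge 0} & \text{when } \fg = \fsp(V),\\
2\lambda(J) \in \Z_{\ge 0} & \text{when } \fg = \fso(V) \text{ and } Z \neq 0,\\
\lambda(J) + \lambda(J') \in \Z_{\ge 0} & \text{when } \fg = \fso(V) \text{ and } Z = 0.
\end{cases}$$
The values of a dominant weight lie in one coset of $\Z$, and we compare them by their real parts.

\begin{lemma}\label{sltwo}
Let $(M,v)$ be a pointed module. Let $x \in \Omega$ and $y \in \Omega_*$ be nonzero, with $\la x,y \ra = 0$ and $(x \circ y)^m v = 0$. Suppose that $q(y) < p(x)$, and that $J < J'$ are scalar intervals in $[q(y),p(x)]$ with values $c$ and $c'$. Then $c - c' \in \{0, 1, \ldots, m-1\}$.
\end{lemma}

\begin{proof}
Write $J = [A,B]$ and $J' = [A',B']$. If $x \in B'$, put $\xi' := x$. Otherwise choose $\xi' \in B' \setminus A'$ orthogonal to $y$, which is possible since $y \notin (A')^\bot$. If $y \in A^\bot$, put $\eta := y$. Otherwise choose $\eta \in \Omega_*$ in $A^\bot \setminus B^\bot$ orthogonal to $x$ and $\xi'$, which is possible since their span meets $B$ trivially.

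The vectors $\xi'$, $x - \xi'$ and $\eta$, $y - \eta$ define a partial splitting of $\{0,A,B,A',B'\}$. Extend it to a splitting. Then $\xi' \in V^{J'}$ and $\eta \in V_*^J$. The vector $x - \xi'$ is zero or belongs to the summand above $B'$, and $y - \eta$ is zero or belongs to the block below $A$. Hence $x \circ y$ is the sum of $f := \xi' \circ \eta$ and terms of lower degree.

Choose $\xi \in V^J$ and $\eta' \in V_*^{J'}$ with $\la \xi,\eta \ra = \la \xi',\eta' \ra = 1$, and put $e := \xi \circ \eta'$. Then $e$, $[e,f]$, $f$ form an $\fsl_2$-triple, with $ev = 0$ and $[e,f]v = (c - c')v$. Modulo $\fg_- M$ we obtain
$$0 = e^m (x \circ y)^m v \equiv e^m f^m v = m! \prod_{i=0}^{m-1} (c - c' - i)\, v.$$
Since $v \notin \fg_- M$ by Lemma \ref{top}, the product vanishes.
\end{proof}

\begin{thm}\label{integrable}
The module $L(\chi,\lambda)$ is integrable if and only if $\chi(\fn) = 0$, the weight $\lambda$ is dominant, and the following conditions hold:
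\begin{enumerate}
\item $\lambda$ is bounded above, or $V_* = \bigcup_{0 \neq F \in \N} F^\bot$;
\item in the linear case, $\lambda$ is bounded below, or $V = \bigcup_{V \neq F \in \N} F$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $v$ be the distinguished vector. We begin with an observation, valid when $\chi(\fn) = 0$. Fix a splitting, and let $X^i \subset V^i$ and $Y^i \subset V_*^i$ be finite-dimensional and nondegenerately paired, and nonzero only for scalar blocks. Call $\fa = \fa(\bigoplus X^i, \bigoplus Y^i)$ an \emph{adapted} subalgebra. Choose dual bases, listed in the order of the blocks. Then $v$ is a highest weight vector for $\fa$ in the classical sense. The coordinates of its weight are the values of the blocks, repeated $\dim X^i$ times.

Suppose the module is integrable. Each element of $\fn_F$ is a nilpotent element of a finite-dimensional semisimple subalgebra, so it acts nilpotently on $v$. Thus $\chi(\fn) = 0$, and the observation shows that $\lambda$ is dominant.

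If the union in (1) is not $V_*$, there is a nonzero $y \in \Omega_*$ with $q(y) = 0$. Choose a scalar interval $J' = [A',B']$ with $A' \neq 0$, and choose $x \in B' \setminus A'$ orthogonal to $y$. Shrink $J'$ so that $B' = p(x)$. The element $x \circ y$ acts nilpotently on $v$. So Lemma \ref{sltwo} bounds $\lambda$ from above on $[0,A']$, and dominance bounds it from above elsewhere. This proves (1), and the proof of (2) is symmetric.

Conversely, assume the conditions of the theorem. We first show that any $\fa(X,Y)$, with $X$ and $Y$ nonzero and finite-dimensional, lies in an adapted subalgebra.

If $\lambda$ is bounded above, put $A := 0$. Otherwise $0$ has no immediate successor, by dominance, and (1) allows us to choose $A \neq 0$ below all positions of $X$ and $Y$. If $\lambda$ is bounded below, which is automatic in the isotropic cases, put $B := \Omega$. Otherwise use (2) to choose $B \neq \Omega$ above all these positions. By dominance, $\lambda$ takes only finitely many values $c_1 > \cdots > c_t$ on the members of $D$ which overlap $[A,B]$. Put $T_0 := A$. Let $T_j$ be the supremum of the intervals $J \cap [A,B]$, over those members $J$ with value at least $c_j$. Then $T_0 < \cdots < T_t = B$, and every member of $D$ which overlaps $[T_{j-1},T_j]$ has value $c_j$. So $\lambda$ is equivalent to a weight whose domain contains all the intervals $[T_{j-1},T_j]$. By Theorem \ref{main}(1), these intervals are scalar for $v$.

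The spaces $X$ and $Y$, assigned to the block $[A,B]$, form a partial splitting of $\{0,A,B\}$. Extend it to a splitting and refine along the points $T_j$. Then $X$ and $Y$ have components only in scalar blocks, so $\fa(X,Y)$ lies in an adapted subalgebra.

Let $\fa$ be adapted. A block of dimension at least $n$ contains $n$ non-overlapping intervals, so the weight of $v$ for $\fa$ is dominant integral. Hence $U(\fa)v$ has a finite-dimensional simple quotient. Let $I_\fa \subset U(\fa)$ be the annihilator of the image of $v$ in this quotient. If $\fa \subset \fa'$ are both adapted, then $I_\fa \subset I_{\fa'}$, because a finite-dimensional highest weight module of $\fa$ is simple.

Suppose that $u \in I_\fa$ and $uv \neq 0$. By simplicity, $(1 - u'u)v = 0$ for some $u'$, which lies in $U(\fa')$ for an adapted $\fa' \supset \fa$. Then both $u$ and $1 - u'u$ belong to the proper left ideal $I_{\fa'}$, which is impossible. Therefore $I_\fa v = 0$, and $U(\fa)v$ is finite-dimensional. Since adapted subalgebras exhaust $\fg$, the module is integrable.
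\end{proof}

The same criterion applies to the $\fsl_\infty$-modules of Theorem \ref{slmain}. Indeed, $U(\fa)v = U(\fa \cap \fsl)v$ for every subalgebra $\fa$ containing one of the elements $h_J$.

\subsection{Examples}\label{examples}

Let $V = V_* \subset L^2[0,1]$ be the space of step functions with rational break points, paired by $\la x,y \ra = \int_0^1 xy$, and let $\fg = \fgl(V,V_*)$. For real $t \in [0,1]$, let $F_t$ consist of the functions supported in $[0,t]$. Then $F_t^\bot$ consists of the functions supported in $[t,1]$, and $F_t$ is closed. For $t>0$ it is the closure of $\bigcup_{s<t} F_s$, and for $t<1$ it equals $\bigcap_{s>t} F_s$. So the $F_t$ form a maximal chain of closed subspaces, and we obtain a Borel subalgebra $\fb$ with nest $[0,1]$. There are no atoms, so $\fb = \fn$. Regarding elements of $\fg$ as integral kernels, $\fb$ consists of the step kernels $\kappa(s,t)$ which vanish for $s > t$.

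By Theorem \ref{main}, the simple highest weight modules correspond to the locally constant functions on dense open subsets of $[0,1]$. Two functions give the same module exactly when they agree on a dense open set. All of these modules are quotients of the one Verma module $U(\fg)/U(\fg)\fb$. The constant function $1$ lies in no proper $F_t$ and in no proper $F_t^\bot$. So by Theorem \ref{integrable}, the integrable modules correspond to the functions with finitely many jumps, each a drop by a positive integer. The jumps may occur at arbitrary real points.

The classification produces modules which cannot be obtained from splitting Borel subalgebras.

\begin{prop}
Let $t_k := 1 - 2^{-k}$, and let $\lambda$ take the value $k$ on $[t_{k-1},t_k]$ for each $k \ge 1$. Then $L(\lambda)$ is not a highest weight module for any splitting Borel subalgebra of $\fg$.
\end{prop}

\begin{proof}
Suppose otherwise. Then there are dual bases $\{e_i\}$ of $V$ and $\{e_i^*\}$ of $V_*$, and a total order $\prec$ on the indices, such that the elements $e_i \otimes e_j^*$ with $i \prec j$ annihilate a common nonzero vector of $L(\lambda)$. Being $\ad$-nilpotent, they act locally nilpotently on $L(\lambda)$.

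Fix $k \ge 1$ and put $F := F_{t_k}$. For $i \prec j$ we cannot have $q(e_j^*) < F < p(e_i)$, since Lemma \ref{sltwo} would then give $k - (k+1) \ge 0$. Thus $e_i \in F$ or $e_j^* \in F^\bot$. Given $0 \neq w \in F$, let $j$ be the largest index occurring in $w$. Then $e_i \in F$ for all $i \prec j$, and consequently $e_j \in F$. So $F$ is spanned by basis vectors. The same is then true of $\bigcup_k F_{t_k}$, which is therefore closed. But this union is a proper subspace whose orthogonal is zero.
\end{proof}

The same Borel subalgebra has many characters which do not vanish on $\fn$. For arbitrary complex numbers $a_r$, indexed by $r \in \Q \cap (0,1)$, define
$$\chi(\kappa) := \sum_r a_r\, \kappa(r^-,r^+) \qquad (\kappa \in \fb),$$
where the arguments denote one-sided limits. The sum is finite, since only break points of $\kappa$ contribute. For $\kappa_1,\kappa_2 \in \fb$, the function $s \mapsto \kappa_1(r^-,s)\,\kappa_2(s,r^+)$ vanishes both for $s < r$ and for $s > r$. Hence $\chi$ vanishes on products and is a character. In particular $[\fb,\fb] \neq \fn$, and the toral characters of \cite[Section 4.4]{DC} account only for those one-dimensional $\fb$-modules on which $\fn$ acts trivially.

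The points which are not regular for $\chi$ are the $F_r$ with $a_r \neq 0$. Let $C$ be the closure of the set of these $r$. By Corollary \ref{verma}, the simple quotients of the Verma module of $\chi$ correspond to the locally constant functions on dense open subsets of $[0,1] \setminus C$, identified as before. The simple quotient is unique precisely when $C = [0,1]$.

\end{document}
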